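\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{\operatorname{Hom}}
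\newcommand{\Map}{\operatorname{Map}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{Strong formality of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every complete smooth spherical variety is strongly formal over $\Q$. This extends the theorems of Placini, Stelzig and Zoller on toric and homogeneous manifolds. We show that strong formality descends along dominant maps, and that the cohomology of a spherical variety embeds into that of a toric bundle over a flag variety. The result fails in complexity one, even for GKM manifolds. We also give projective threefolds which are strongly formal, but not over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

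A compact complex manifold satisfying the $\del\delbar$-Lemma is formal, so its rational homotopy type is determined by its cohomology ring \cite{DGMS}, \cite{Sul}. The quasi-isomorphisms behind this statement need not respect the bigrading of forms. Requiring them to do so, and to induce isomorphisms in Bott-Chern and Aeppli cohomology, leads to \emph{strong formality} \cite{MS}, \cite{Ste}. Requiring also compatibility with the rational structure leads to \emph{strong formality over $\Q$} \cite{PSZ25}.

These properties can fail already for blow-ups of $\PP^3$ \cite{PSZ24}. Placini, Stelzig and Zoller \cite{PSZ25} proved strong formality over $\Q$ for complete smooth toric varieties and for compact homogeneous K\"ahler manifolds. Their two arguments use explicit presentations of the respective cohomology rings. Since then, Magalh\~aes \cite{Mag1}, \cite{Mag2} has developed an obstruction theory for the related notion of mixed Hodge formality, and Contr\`o \cite{Con} has shown that compact hyperk\"ahler manifolds are strongly formal. Further known classes are listed in \cite{Con}.

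Toric varieties and flag varieties are the two basic examples of \emph{spherical} varieties. These are the normal varieties with an algebraic action of a connected reductive group $G$ such that a Borel subgroup has a dense orbit. Our main result covers the whole class.

\begin{thmintro}\label{A}
Complete smooth spherical varieties, and their products with complex tori, are strongly formal over $\Q$.
\end{thmintro}

A compact homogeneous K\"ahler manifold is the product of a flag variety and a complex torus \cite{BR}, so this contains Theorems A and B of \cite{PSZ25}. It also applies to wonderful varieties, such as complete quadrics, and to all complete smooth equivariant compactifications of reductive groups and of symmetric spaces. Projectivity is not assumed.

The proof uses no presentation of the cohomology ring of the spherical variety. It rests on the following pluripotential counterpart of the theorem of Milivojevi\'c, Stelzig and Zoller \cite{MSZ} that rational formality is preserved under domination.

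\begin{thmintro}\label{B}
Let $f\colon Y\to X$ be a holomorphic map of connected compact $\del\delbar$-manifolds such that $f^*$ is non-zero on the top cohomology of $X$. If $Y$ is strongly formal, then so is $X$. If $X$ and $Y$ are complete algebraic varieties, the same holds for strong formality over $\Q$.
\end{thmintro}

The hypothesis holds, for instance, when $Y$ is K\"ahler and $f$ is surjective. The other ingredient is geometric. Let $T\subseteq G$ be a maximal torus. In any complete smooth spherical variety $X$ we find a $T$-orbit closure, with toric resolution $Z$, such that $G\times_TZ\to X$ is injective in rational cohomology (Theorem \ref{thm:dominate}). The space $G\times_TZ$ is an affine bundle over a toric bundle over the flag variety, and the latter is easily seen to be strongly formal over $\Q$. Restriction to a toric subvariety was known to detect the equivariant cohomology of regular group compactifications \cite{Bri98} and of wonderful symmetric varieties of minimal rank \cite{BJ}. In general the orbit has to be chosen with care, and a generic one does not work. We obtain it from the Hecke algebra action on Borel orbits studied by Knop \cite{Kno95}.

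Spherical varieties are the $G$-varieties of complexity zero, so one may ask whether Theorem \ref{A} extends to complexity one. One may also ask about another common generalization of toric and flag varieties, the projective GKM manifolds. These carry a torus action with finitely many fixed points and pairwise linearly independent weights at each of them. One example answers both questions.

\begin{thmintro}\label{C}
There is a smooth projective fourfold with an effective GKM action of $(\C^*)^3$ which is not strongly formal.
\end{thmintro}

Finally, the products in Theorem \ref{A} can be replaced by flat unitary bundles with projective fibre if one only asks for strong formality (Proposition \ref{prop:flat}). Over $\Q$ they cannot.

\begin{thmintro}\label{D}
Let $L$ be a line bundle of degree zero on an elliptic curve $E$, and let $X_L=\PP(\cO\oplus(\cO(1)\boxtimes L))$ be the associated $\PP^1$-bundle over $\PP^1\times E$. Then $X_L$ is strongly formal. It is strongly formal over $\Q$ if and only if $L$ is torsion.
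\end{thmintro}

In \cite[Thm.~C]{PSZ25} the two notions are separated by a family of abstract algebras, and a family of manifolds with similar behaviour is asked for. Theorem \ref{D} gives one, although unlike those algebras it is not simply connected. Hodge-theoretic obstructions to formality over $\Q$ go back to \cite{CCM}, and \cite{Mag1} shows that mixed Hodge formality does not descend along field extensions.

\section{Formality and Hodge structures}

\subsection{Triples and strong formality}
We follow \cite{Ste} and \cite{PSZ25}. Complexes are $\Z$-graded and bicomplexes are $\Z^2$-graded. All bicomplexes carry a real structure $\sigma$, and maps preserve it. A \emph{cbba} is a commutative algebra in bicomplexes, for example the algebra $A(X)$ of forms on a complex manifold. A \emph{pluripotential quasi-isomorphism} is a map inducing isomorphisms in Bott-Chern and Aeppli cohomology. Between first quadrant bicomplexes, this can be tested on Dolbeault cohomology. Between bicomplexes satisfying the $\del\delbar$-Lemma, it can be tested on de Rham cohomology.

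Let $k$ be $\Q$ or $\R$. The following definition is that of \cite{PSZ25} when $k=\Q$.

\begin{definition}
A \emph{triple} $A=(A_k,A_\C,\varphi)$ consists of a cdga $A_k$ over $k$, a cbba $A_\C$, and an isomorphism $\varphi\colon A_k\otimes\R\to\tot(A_\C)^\sigma$ in $\Ho(\mathrm{cdga}_\R)$. A morphism is a pair of maps commuting with $\varphi$ in $\Ho(\mathrm{cdga}_\R)$. It is a quasi-isomorphism if its second component is a pluripotential quasi-isomorphism. If $A_\C$ satisfies the $\del\delbar$-Lemma, then $A$ is \emph{strongly formal over $k$} if a chain of quasi-isomorphisms connects it to $(H(A_k),H_{BC}(A_\C),H(\varphi))$.
\end{definition}

These terms are applied to a manifold $X$ via $\bA(X)=(A_{PL}(X;k),A(X),\varphi)$, where $\varphi$ is the de Rham comparison. For $k=\R$ the first entry is redundant, and one recovers strong formality.

Let $\cH$ be the category of finite-dimensional graded $k$-vector spaces $V$ with a polarizable Hodge structure of weight $m$ on each $V^m$. It is a semisimple rigid tensor category, with the Koszul sign rule. We call a triple $A$ \emph{pure} if $A_\C$ satisfies the $\del\delbar$-Lemma and $H(A):=H(A_k)$, with its induced Hodge decomposition, lies in $\cH$. For $k=\R$, every compact $\del\delbar$-manifold gives a pure triple. For $k=\Q$, every complete smooth variety does, by \cite[Cor.~5.23]{DGMS} and Chow's lemma.

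\subsection{Triples as commutative algebras}
Bicomplexes form a combinatorial symmetric monoidal model category whose cofibrations are the injections, whose fibrations are the surjections, and whose weak equivalences are the pluripotential quasi-isomorphisms \cite[\S1.2 and Thm.~C]{Ste}. Its homotopy category is the stable category of bigraded modules, with real structure, over $\Lambda(\del,\delbar)$. Let $\cB$ be the associated $\infty$-category, let $\cD(k)$ be the derived $\infty$-category of $k$, and put
\[
\cC=\cD(k)\times_{\cD(\R)}\cB ,
\]
using the functors $-\otimes\R$ and $\tot(-)^\sigma$. Both are symmetric monoidal and preserve colimits, so $\cC$ is presentably symmetric monoidal.

We use the rectification theorem \cite[Thm.~4.5.4.7]{Lur}. For a freely powered combinatorial symmetric monoidal model category, it identifies the localization of the category of strict commutative algebras with the $\infty$-category $\CAlg$ of commutative algebra objects in the underlying $\infty$-category. Our model categories are freely powered: all objects are cofibrant, tensor products are exact, and averaging shows that $\Sigma_n$-equivariant injections are projective cofibrations.

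Since $\CAlg$ commutes with fibre products, a triple defines an object of $\CAlg(\cC)$ up to equivalence. A morphism of triples lifts to $\CAlg(\cC)$ after a choice of homotopy. Two triples are equivalent in $\CAlg(\cC)$ exactly when a chain of quasi-isomorphisms connects them. Indeed, given an equivalence, represent its two components by zigzags and change one component at a time, transporting $\varphi$.

Let $\cG$ be the $\infty$-category of non-negatively graded chain complexes in $\Ind\cH$. We write $\pi_n$ for their homology, and call the grading coming from $\cH$ the \emph{weight}. By rectification, $\CAlg(\cG)$ is modelled by the cdga's in $\Ind\cH$ with $\pi_{<0}=0$. As $\cH$ is semisimple, $\cG$ is freely generated by $\cH$ under sifted colimits. So the functor $V\mapsto(V,V_\C,\id)$, with zero differentials, extends to a colimit-preserving symmetric monoidal functor $\iota\colon\cG\to\cC$ \cite[Prop.~4.8.1.10]{Lur}. Let $\sD$ be its right adjoint. The adjunction passes to commutative algebras \cite[\S7.3.2]{Lur}, and
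\[
\Hom(V,\pi_n\sD(A))=\pi_n\Map_\cC(\iota V,A)\qquad\text{for }V\in\cH .
\]
One may think of $\sD(A)$ as a truncated Deligne complex with coefficients in all pure Hodge structures at once.

\subsection{A criterion for strong formality}
Let $\one$ denote the tensor unit, and put $\sE=\sD(\one)$.

\begin{lem}\label{lem:E}
We have $\pi_*\sE=\one\oplus M$, where $M_n$ has weight $n+1$ for each $n\geq0$. The algebra $\sE$ is equivalent to $\one\oplus M$ with zero differential and $M^2=0$.
\end{lem}

\begin{proof}
Let $V\in\cH$ have weight $m$. There is an exact sequence
\[
c_{n+1}\to\Hom(V,\pi_n\sE)\to a_n\oplus b_n\to c_n ,
\]
where $a_n$, $b_n$, $c_n$ are the $n$-th homotopy groups of $\Map_{\cD(k)}(V,k)$, $\Map_\cB(V_\C,\C)$ and $\Map_{\cD(\R)}(V_\R,\R)$. The groups $a_n$ and $c_n$ vanish unless $n=m$, and then $a_n\to c_n$ is the inclusion $V^\vee\subseteq V_\R^\vee$. The group $b_0$ consists of the real bigraded maps $V_\C\to\C$.

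For $n\geq1$, the group $b_n$ is a quotient of the group of maps from $V_\C$ to the $n$-th syzygy of $\C$ over $\Lambda(\del,\delbar)$. By the Koszul resolution, this syzygy lies in a free module generated in total degree $n-1$. The elements of that module killed by $\del$ and $\delbar$ have total degree $n+1$. So $b_n=0$ unless $m=n+1$.

It follows that $\Hom(V,\pi_n\sE)=0$ unless $m=n+1$ or $m=n=0$, and that in the last case it equals $\Hom_\cH(V,\one)$. This is the first claim.

Now grade a strict model of $\sE$ by $e=m-n$. The differential raises $e$ by one, and the cohomology is $\one$ for $e=0$, is $M$ for $e=1$, and vanishes otherwise. Since $\cH$ is semisimple, Sullivan's construction gives a free model $\Lambda$ with generators in degrees $e\geq1$. Choose a complement $C$ to the cocycles in $\Lambda^1$. Then $C\oplus\Lambda^{\geq2}$ is an acyclic ideal with quotient $\one\oplus M$.
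\end{proof}

Let $A$ be a pure triple and $H=H(A)$. A map $\iota V\to A$ induces a map $V\to H$ in $\cH$. This defines a natural algebra map $\varepsilon\colon\pi_0\sD(A)\to H$, which we extend by zero to $\pi_{>0}$.

Choosing representatives of cohomology classes gives an equivalence $\iota H\simeq A$ in $\cC$, ignoring products. As $H$ is dualizable, the canonical map $H\otimes\sE\to\sD(\iota H)$ is an equivalence. Hence $\pi_*\sD(A)\cong H\otimes(\one\oplus M)$ as a module over $\pi_*\sE$, and $\varepsilon$ is the projection to $H$. We obtain an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow H\otimes M\longrightarrow\pi_*\sD(A)\overset{\varepsilon}{\longrightarrow}H\longrightarrow0 .
\end{equation}
Its first map lifts an element of $H$ and multiplies by $M$. This is independent of the lift because $M^2=0$. So \eqref{eq:ses} is natural in $A\in\CAlg(\cC)$.

\begin{prop}\label{prop:crit}
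A pure triple $A$ is strongly formal over $k$ if and only if there is a map $s\colon H(A)\to\sD(A)$ in $\CAlg(\cG)$ with $\varepsilon\circ\pi_0(s)=\id$.
\end{prop}

\begin{proof}
By adjunction, such an $s$ is the same as a map $\iota H(A)\to A$ in $\CAlg(\cC)$ inducing the identity in cohomology. By the $\del\delbar$-Lemma, such a map is an equivalence, and $\iota H(A)$ is the cohomology triple of $A$. Conversely, an equivalence $\iota H(A)\simeq A$ can be corrected by an automorphism of $H(A)$ so that it induces the identity.
\end{proof}

This is a chain-level counterpart, with a converse, of the splitting of absolute Hodge cohomology which \cite{Mag2} derives from mixed Hodge formality.

\section{Proof of Theorem \ref{B}}

\subsection{Descent of strong formality}
We prove an algebraic version. Theorem \ref{B} is its special case $\bA(X)\to\bA(Y)$, with $k=\R$ and $k=\Q$ respectively.

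\begin{thm}\label{thm:descent}
Let $f\colon A\to A'$ be a morphism of pure triples. Suppose that $H(A)$ is a connected Poincar\'e duality algebra and that $H(f)$ is non-zero in its top degree. If $A'$ is strongly formal over $k$, then so is $A$.
\end{thm}

\begin{proof}
Write $H=H(A)$ and $H'=H(A')$, and let $d$ be the top degree of $H$. By duality $H(f)$ is injective, and we regard it as an inclusion. By semisimplicity there is a retraction $\rho\colon H'^d\to H^d$ in $\cH$. Define $r\colon H'\to H$ by
\[
x\cdot r(y)=\rho(xy)\qquad\text{for }y\in H'^j\text{ and all }x\in H^{d-j}.
\]
Then $r$ is an $H$-linear morphism in $\cH$ which restricts to the identity on $H$.

By assumption and Lemma \ref{lem:E}, there are equivalences of algebras
\[
\sD(A')\simeq\sD(\iota H')\simeq H'\otimes\sE\simeq H'\oplus(H'\otimes M)
\]
compatible with \eqref{eq:ses}. The last algebra has zero differential, and $H'\otimes M$ is an ideal of square zero. Represent $\sD(A)$ by a cofibrant cdga $R$ in non-negative degrees. Then $\sD(f)$ is represented by a strict map
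\[
(g_0,g_1)\colon R\longrightarrow H'\oplus(H'\otimes M).
\]
The component $g_0$ factors through the quotient $\pi_0R$, where it equals $\varepsilon$ by naturality. So it takes values in $H$. Since $r$ is $H$-linear and $M^2=0$, the map
\[
\bigl(g_0,(r\otimes\id)g_1\bigr)\colon R\longrightarrow H\oplus(H\otimes M)
\]
is again a map of cdga's. It induces the identity on both ends of \eqref{eq:ses}, so it is a quasi-isomorphism. The inclusion of $H$ into its target now gives the map required in Proposition \ref{prop:crit}.
\end{proof}

\section{Proof of Theorem \ref{A}}

In this section $k=\Q$, and cohomology has rational coefficients. Let $G$ be a connected reductive group with Borel subgroup $B=TU$, positive roots $\Phi^+$ and Weyl group $W$. For $w\in W$, let $\dot w\in G$ be a representative. We identify $S=H(BT)$ with the symmetric algebra on the rational characters of $T$.

\subsection{Toric bundles over flag varieties}
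The first lemma adapts Sullivan's principle that lifts of grading automorphisms force formality \cite[\S12]{Sul}.

\begin{lem}\label{lem:frob}
If a pure triple $A$ has an endomorphism $f$ acting on each $H^m(A)$ by $2^m$, then $A$ is strongly formal over $\Q$.
\end{lem}

\begin{proof}
Let $\psi$ be $\sD(f)$ followed by the automorphism of $\sD(A)$ which multiplies weight $m$ by $2^{-m}$. In \eqref{eq:ses}, $\psi$ acts as the identity on $H$ and as $2^{-n-1}$ on $H\otimes M_n$. So $\psi-\id$ is invertible on $\pi_n\sD(A)$ for $n>0$, and $\varepsilon$ maps its kernel on $\pi_0\sD(A)$ isomorphically to $H$. By the long exact homotopy sequence, the equalizer of $\psi$ and $\id$ in $\CAlg(\cG)$ is therefore the discrete algebra $H$. Apply Proposition \ref{prop:crit} to its map to $\sD(A)$.
\end{proof}

On a complete smooth toric variety, the endomorphism extending $t\mapsto t^4$ multiplies the classes of the invariant divisors by $4$, and these classes generate the cohomology. So the lemma gives a second proof of \cite[Thm.~A]{PSZ25}.

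\begin{prop}\label{prop:bundle}
Let $Z$ be a smooth projective toric variety for a quotient torus of $T$, with $B$ acting through $T$. Then $Y=G\times_BZ$ is strongly formal over $\Q$.
\end{prop}

\begin{proof}
Choose a basis of the character lattice of $T$ consisting of dominant weights, and highest weight vectors $v_i$ in the corresponding representations $V_i$. Put $\mathcal V=\prod_i(V_i\setminus0)$. This is a principal $T$-bundle over $\prod_i\PP(V_i)$, and $gU\mapsto(gv_i)_i$ is a $T$-equivariant map $G/U\to\mathcal V$. We get a morphism
\[
Y=(G/U)\times_TZ\longrightarrow Z':=\mathcal V\times_TZ
\]
which is compatible with the characteristic maps from $H_T(Z)$. The variety $Z'$ is smooth, complete and toric, hence strongly formal over $\Q$.

The cohomology rings of $Y$ and $Z'$ are generated by divisor classes. We give $H_T^{2p}(Z)$ the Hodge type $(p,p)$. Proposition \ref{prop:crit} then gives a map in $\CAlg(\cG)$
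\[
s\colon H_T(Z)\to H(Z')\to\sD(\bA(Z'))\to\sD(\bA(Y))
\]
such that $\varepsilon\circ\pi_0(s)$ is the characteristic map.

The $S$-module $H_T(Z)$ is free. By the Leray--Hirsch theorem and Borel's description of $H(G/B)$,
\[
H(Y)=H_T(Z)\otimes_SH(G/B)=H_T(Z)/(f_1,\dots,f_l),
\]
where the basic $W$-invariants $f_i$ form a regular sequence in $S$, and hence in $H_T(Z)$. Thus $H(Y)$ is the pushout in $\CAlg(\cG)$ of
\[
\one\longleftarrow\Q[f_1,\dots,f_l]\longrightarrow H_T(Z).
\]
In \eqref{eq:ses} the part $H(Y)\otimes M_0$ has odd weights, so $s(f_i)=0$ in $\pi_0\sD(\bA(Y))$. As $\Q[f_1,\dots,f_l]$ is free, the restriction of $s$ to it is homotopic to the map factoring through $\one$. So $s$ factors through $H(Y)$, and Proposition \ref{prop:crit} applies.
\end{proof}

\subsection{An alternating sum over the Weyl group}
The next lemma selects the torus orbit. The operators in its proof are the Hecke operators specialized at $q=1$, and the rank one analysis is the one underlying Knop's action of $W$ on Borel orbits \cite{Kno95}. We write $1_\Omega$ for an indicator function and $\int d\chi$ for integration of constructible functions with respect to the Euler characteristic.

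\begin{lem}\label{lem:sign}
Let $O$ be a homogeneous $G$-variety with an open $B$-orbit $\Omega$ whose stabilizers in $B$ are finite. Then there is $y\in\Omega$ with
\[
\sum_{w\in W}\sgn(w)\,1_\Omega(\dot wy)\neq0 .
\]
\end{lem}

\begin{proof}
The group $B$ has finitely many orbits on $O$ \cite{Bri86}. For a $B$-invariant function $f$ on $O$, put
\[
(\theta_wf)(y)=\int_{B\backslash BwB}f(gy)\,d\chi(Bg).
\]
This is again $B$-invariant. By the Bruhat decomposition, $\theta_{ws}=\theta_s\theta_w$ for each simple reflection $s$ with $ws$ longer than $w$.

Call a $B$-orbit \emph{full} if its stabilizers contain no non-trivial torus. Let $F$ be the span of the indicator functions of the full orbits $\Theta$, and define $\ell\colon F\to\Q$ by $\ell(1_\Theta)=(-1)^{\dim\Theta}$. We claim that each $\theta_s$ preserves $F$ and that $\ell\circ\theta_s=-\ell$.

Let $\Theta=Bz$ be full, let $P_s$ be the minimal parabolic subgroup of $s$, and let $Q$ be the stabilizer of $z$ in $P_s$. The $B$-orbits in $P_sz$ correspond to the $Q$-orbits on $B\backslash P_s\cong\PP^1$, with equal codimensions and conjugate stabilizers. Under this correspondence
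\[
\theta_sf=\Bigl(\int_{\PP^1}f\,d\chi\Bigr)-f\qquad\text{on }P_sz,
\]
and $\theta_s1_\Theta$ vanishes outside $P_sz$.

The image $\bar Q$ of $Q$ in $\mathrm{PGL}_2$ has finitely many orbits on $\PP^1$, so it has positive dimension. The kernel of $Q\to\bar Q$ lies in $B_z$, so it contains no non-trivial torus. Hence an orbit is full exactly when its stabilizers in $\bar Q$ contain no non-trivial torus. Since $\Theta$ is full, the identity component $\bar Q^\circ$ is neither a Borel subgroup nor $\mathrm{PGL}_2$. Two cases remain.
\begin{itemize}
\item If $\bar Q^\circ$ is a torus, then $\Theta$ corresponds to the open orbit $\C^*$, of Euler characteristic $0$. So $\theta_s1_\Theta=-1_\Theta$.
\item If $\bar Q^\circ$ is unipotent, the orbits are a point and an affine line. Both are full and have Euler characteristic $1$. So $\theta_s1_\Theta=1_{\Theta'}$ with $\Theta'$ full and $\dim\Theta'=\dim\Theta\pm1$.
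\end{itemize}
This proves the claim.

As $\Omega$ is full, $\ell$ takes the value $\pm|W|$ on $\sum_w\sgn(w)\theta_w1_\Omega$. So this function is non-zero at some point $z\in O$. The map $U\to B\backslash BwB$, $u\mapsto B\dot wu$, is onto with affine spaces as fibres. Therefore
\[
\int_U\sum_w\sgn(w)\,1_\Omega(\dot wuz)\,d\chi(u)\neq0 ,
\]
and the alternating sum is non-zero at some $y=uz$. In particular some $\dot wy$ lies in $\Omega$. Replacing $y$ by this point changes the sum at most by a sign.
\end{proof}

\subsection{Domination by a toric bundle}

\begin{thm}\label{thm:dominate}
Let $X$ be a complete smooth spherical $G$-variety. There are a smooth projective toric variety $Z$ for a quotient torus of $T$ and a $T$-equivariant morphism $g\colon Z\to X$ such that
\[
f\colon G\times_TZ\to X,\qquad[a,z]\mapsto a\,g(z),
\]
is injective in rational cohomology.
\end{thm}

Let $X^\circ$ be the open $G$-orbit, $\Omega$ the open $B$-orbit, and $P\supseteq B$ the stabilizer of $\Omega$, with unipotent radical $P_u$. Let $\bar T$ be the quotient torus of $P$ whose characters are the weights of the $B$-semi-invariant rational functions on $X$, and put $r=\dim\bar T$. We use the following facts from the theory of spherical embeddings, for which see \cite{Kno91} and \cite[\S29]{Tim}.
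\begin{enumerate}
\item The complete toroidal embeddings $X_\Sigma$ of $X^\circ$ correspond to the fans $\Sigma$ subdividing a fixed cone in the cocharacter space of $\bar T$. This cone, the negative of the valuation cone, contains the image of the dominant Weyl chamber.
\item Given finitely many rational hyperplanes, one can choose $\Sigma$ such that no cone crosses any of them, $X_\Sigma$ is smooth and projective, and the identity of $X^\circ$ extends to a morphism $X_\Sigma\to X$.
\item For each maximal cone $\tau$ of such a fan there are a Levi subgroup $L\subseteq P$ and a $P$-stable open subset $X_\tau\cong P_u\times\C^r$ of $X_\Sigma$. Here $\C^r$ is the affine toric $\bar T$-variety of $\tau$, the group $P_u$ acts by translation on the first factor, and $L$ acts by conjugation on $P_u$ and through $\bar T$ on $\C^r$. Moreover $X_\tau\cap X^\circ=\Omega=P_u\times\bar T$, and the $G$-orbit of $x=(1,0)$ is closed.
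\end{enumerate}

Let $\Phi'$ be the set of roots lying in the rational span of the characters of $\bar T$. Apply (2) to the hyperplanes $\beta^\perp$ with $\beta\in\Phi'$. A birational morphism of complete smooth varieties is injective in cohomology, so we may assume $X=X_\Sigma$. By (1), there is a maximal cone $\tau$ on which all roots in $\Phi'^+=\Phi'\cap\Phi^+$ are non-negative. Fix $\tau$ and $L$. As the maximal tori of $B$ are conjugate, we may assume $T\subseteq L$. The weights $\gamma_1,\dots,\gamma_r$ of $T$ on $\C^r$ generate the dual cone of $\tau$. Thus
\begin{equation}\label{eq:cone}
\Phi'^+\subseteq\Q_{\geq0}\gamma_1+\dots+\Q_{\geq0}\gamma_r .
\end{equation}

Let $T_1=\ker(T\to\bar T)$, and let $T_0$ be its identity component. Write $\ft_0\subseteq\ft$ for the real cocharacter spaces of $T_0\subseteq T$. The centralizer $G'$ of $T_0$ is connected reductive with root system $\Phi'$. Denote its Weyl group by $W'$ and put $B'=B\cap G'=TU'$. The coroots of $L$ lie in $\ft_0$, so no root of $L$ lies in $\Phi'$, and $U'=P_u^{T_0}$. Hence
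\[
\Omega':=\Omega^{T_0}=U'\times\bar T
\]
is a single $B'$-orbit, with stabilizer $T_1$ at the base point. Its closure $X'$ is a connected component of the smooth variety $X^{T_0}$, and so it is $G'$-stable. Lemma \ref{lem:sign}, applied to $G'/T_0$ acting on $G'\Omega'$, gives a point $y\in\Omega'$ with
\begin{equation}\label{eq:nu}
\nu:=\sum_{w'\in W'}\sgn(w')\,1_{\Omega'}(\dot w'y)\neq0 .
\end{equation}
Let $Z_y$ be the closure of $Ty$, which has dimension $r$. We take for $g\colon Z\to Z_y\subseteq X$ a projective toric resolution.

Let $N\subseteq W$ be the subgroup of elements which normalize $T_0$ and preserve $X'$. It contains $W'$. Let $N^+\subseteq N$ be the stabilizer of $\Phi'^+$. Since $W'$ acts simply transitively on the positive systems of $\Phi'$, each element of $N$ is uniquely a product $vw'$ with $v\in N^+$ and $w'\in W'$. Finally, let $\Delta$, $\Delta_L$, $\Delta'$ and $\Delta_P$ in $S$ be the products of the positive roots of $G$, $L$, $G'$ and $P_u$. Then $\Delta=\Delta_L\Delta_P$, and we write $\Delta_P=\Delta'\Delta''$.

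\begin{lem}\label{lem:N}
If $w\in W$ and $\dot wy\in\Omega$, then $w\in N$ and $\dot wy\in\Omega'$. For $v\in N^+$ and $w'\in W'$ we have
\[
\dot v\,\Omega'=\Omega',\qquad v\Delta_L=\sgn(v)\Delta_L,\qquad w'\Delta_L=\Delta_L .
\]
\end{lem}

\begin{proof}
The point $\dot wy$ is fixed by $wT_0w^{-1}$, and the $T$-stabilizers on $\Omega$ lie in $T_1$. So $w$ normalizes $T_0$ and $\dot wy\in\Omega'$. Now $\dot w$ permutes the components of $X^{T_0}$, and hence preserves $X'$.

The element $\dot v$ normalizes $B'$, so it preserves the open $B'$-orbit $\Omega'$ of $X'$. Since $v\Delta'=\Delta'$, we have $v(\Delta_L\Delta'')=\sgn(v)\Delta_L\Delta''$. In the chart $X_\tau$ one sees that $\Delta''|_{\ft_0}$ is the product of the $T_0$-weights on the normal bundle of $X'$. It is therefore non-zero and $v$-invariant. So $v\Delta_L=\sgn(v)\Delta_L$ holds on $\ft_0$. Also $w'\Delta_L=\Delta_L$ holds on $\ft_0$, because $W'$ acts trivially there.

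The coroots of $L$ lie in $\ft_0$, so $\Delta_L$ factors through the orthogonal projection $\ft\to\ft_0$ for a $W$-invariant scalar product. This projection commutes with $N$. Hence both identities hold on $\ft$.
\end{proof}

\begin{lem}\label{lem:local}
Let $m=[T_1:T_y]$, where $T_y$ is the stabilizer of $y$. For every $w\in W$, the class $[\dot wZ_y]\in H_T(X)$ restricts at $x$ to $m\,1_\Omega(\dot wy)\,\Delta_P$.
\end{lem}

\begin{proof}
If $\dot wy\notin\Omega$, then $\dot wy\notin X_\tau$. As $X_\tau$ is open and $T$-stable, it does not meet $\dot wZ_y$, and the restriction is zero.

Otherwise $\dot wy\in\Omega'$ by Lemma \ref{lem:N}. Use the exponential map to identify $X_\tau$ with the $T$-module $\mathrm{Lie}(P_u)\oplus\C^r$, with coordinates $u_\beta$ and $z_i$. On $\dot wZ_y\cap X_\tau$, the coordinates $u_\beta$ with $\beta\notin\Phi'$ vanish. By \eqref{eq:cone}, each remaining $u_\beta$ has a power which is a constant multiple of a monomial in the $z_i$. So the projection $\dot wZ_y\cap X_\tau\to\C^r$ is finite. Its degree is $[T_1:wT_yw^{-1}]=m$, since $T_y$ and its conjugate both have identity component $T_0$.

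Scaling the $u_\beta$ to zero is thus a proper equivariant homotopy from the inclusion to the projection. Hence $[\dot wZ_y\cap X_\tau]=m[\C^r]$ in equivariant Borel--Moore homology. The class $[\C^r]$ restricts to $\Delta_P$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dominate}]
Let $n=\dim X$, and let $j\colon Gx\to X$ be the inclusion of the closed orbit. Put
\[
c=j_*\,c_{\mathrm{top}}\bigl(T(Gx)\bigr)\in H_G^{2n}(X),
\]
and let $\bar c$ be its image in $H^{2n}(X)$. By Poincar\'e duality it suffices to show $f^*\bar c\neq0$.

The $T$-fixed points of $Gx$ form the orbit $Wx$. Let $W_x$ be the stabilizer of $x$. The localization formula on $Gx$ and Lemma \ref{lem:local} give the following identity in $S$:
\[
I:=\int_Zg^*c=\int_Xc\cdot[Z_y]=\sum_{x'\in Wx}[Z_y]|_{x'}=\frac m{|W_x|}\sum_{w\in W}1_\Omega(\dot wy)\,w^{-1}\Delta_P .
\]

The projection from $G\times_TZ$ to $Y=G\times_BZ$ is a bundle of affine spaces, and we use it to identify their cohomology rings. Then $f^*\bar c$ is the image of $g^*c$ under the characteristic map $H_T(Z)\to H(Y)$. Let $\kappa\colon S\to H(G/B)\to\Q$ be the characteristic map followed by integration. It satisfies $\kappa(wq)=\sgn(w)\kappa(q)$ and $\kappa(\Delta)=\pm|W|$. Integrating first over the fibres of $Y\to G/B$, we find
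\[
\int_Y\Delta_L\cdot f^*\bar c=\kappa(\Delta_LI)=\frac m{|W_x|}\sum_{w\in W}\sgn(w)\,1_\Omega(\dot wy)\,\kappa\bigl(w(\Delta_L)\,\Delta_P\bigr).
\]
By Lemma \ref{lem:N}, only elements $w=vw'\in N$ contribute, and the summand of $vw'$ is $\sgn(w')\,1_{\Omega'}(\dot w'y)\,\kappa(\Delta)$. The total is $\pm m|W||N^+|\nu/|W_x|$, which is non-zero by \eqref{eq:nu}.
\end{proof}

\subsection{Strong formality over $\Q$}
The variety $\widehat Y=G\times_TZ$ is not compact, so we compare it with $Y=G\times_BZ$ using logarithmic forms. Choose a smooth projective compactification $\bar Y$ of $\widehat Y$ with simple normal crossing boundary $D$, such that $f\colon\widehat Y\to X$ and the projection $p\colon\widehat Y\to Y$ extend to $\bar Y$.

Let $A_{\log}\subseteq A(\widehat Y)$ consist of the forms which, locally on $\bar Y$, lie in the algebra generated by smooth forms and by $\log|z_i|$, $dz_i/z_i$ and $d\bar z_i/\bar z_i$, where the $z_i$ are local equations of the components of $D$. This is a first quadrant cbba. By \cite{Bur}, the inclusion of $\Omega^\bullet_{\bar Y}(\log D)$ into the corresponding complex of fine sheaves is a filtered quasi-isomorphism for the Hodge filtration. So $A_{\log}\to A(\widehat Y)$ is a de Rham quasi-isomorphism, and by \cite{Del}
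\[
H_\delbar^{a,b}(A_{\log})=H^b\bigl(\bar Y,\Omega^a_{\bar Y}(\log D)\bigr)=\mathrm{Gr}_F^aH^{a+b}(\widehat Y;\C).
\]

\begin{proof}[Proof of Theorem \ref{A}]
Put $\bA_{\log}=(A_{PL}(\widehat Y),A_{\log},\varphi)$, with $\varphi$ the de Rham comparison. Pullback gives morphisms of triples
\[
\bA(X)\overset{f^*}{\longrightarrow}\bA_{\log}\overset{p^*}{\longleftarrow}\bA(Y).
\]
The map $p$ is a homotopy equivalence, so it induces an isomorphism of mixed Hodge structures. Hence $p^*$ is an isomorphism in Dolbeault cohomology, and so a quasi-isomorphism of triples. Thus $\bA_{\log}$ is pure, and it is strongly formal over $\Q$ by Proposition \ref{prop:bundle}. Theorems \ref{thm:dominate} and \ref{thm:descent} now show that $X$ is strongly formal over $\Q$.

The statement on products follows, because complex tori are strongly formal over $\Q$ and this property is closed under products \cite[\S4.1]{PSZ25}.
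\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection{The fourfold}
Let $x,y,z$ be affine coordinates on $(\PP^1)^3$. For $\lambda\in\C^*$, the closure $D_\lambda$ of $\{xyz=\lambda\}$ is a smooth surface of degree $(1,1,1)$. It misses the points $p=(0,0,0)$ and $q=(\infty,\infty,\infty)$. Fix $\lambda$ with $|\lambda|\neq1$. Let $X$ be the blow-up of $(\PP^1)^3\times\PP^1$ along the four disjoint submanifolds
\[
D_1\times\{0\},\qquad D_\lambda\times\{\infty\},\qquad\{p\}\times\PP^1,\qquad\{q\}\times\PP^1,
\]
with exceptional divisors $E_1,E_2,E_p,E_q$.

The torus $\{t_1t_2t_3=1\}\times\C^*$ acts effectively on $(\PP^1)^4$ and preserves the centres, so it acts on $X$. The weights at the fixed points of $(\PP^1)^4$ are $\pm a,\pm b,\pm c,\pm d$, with the single relation $a+b+c=0$. Blowing up one of the surfaces replaces the two normal weights $\mu,\pm d$, where $\mu\in\{\pm a,\pm b,\pm c\}$, by $\mu,\pm d-\mu$ or by $\pm d,\mu\mp d$. Blowing up one of the curves replaces $a,b,c$ by $a,b-a,c-a$, up to a common sign and a permutation of the letters. In each case the four weights remain pairwise independent. So the action on $X$ is GKM.

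\subsection{A non-trivial Massey product}
Let $\gamma_1,\gamma_2,\gamma_3$ be closed real $(1,1)$-forms with $\gamma_1\gamma_2=i\del\delbar\eta$ and $\gamma_2\gamma_3=i\del\delbar\eta'$. The ABC-Massey product of their classes \cite{AT} is the Aeppli class of $\gamma_1\eta'-\eta\gamma_3$, modulo the multiples of $[\gamma_1]$ and $[\gamma_3]$. It vanishes on strongly formal manifolds \cite{MS}.

We compute such a product by the method of \cite{PSZ24}. Its value is a holomorphic linking number, compare \cite{MMS}. The tool is the Poincar\'e--Lelong formula: a divisor $D$ has a Chern form $\gamma$ with
\[
\gamma=\delta_D-\tfrac i\pi\del\delbar u ,
\]
where $\gamma$ and the integrable function $u$ are supported arbitrarily close to $D$.

Let $F\subset X$ be the preimage of a general $D_{\lambda'}\times\PP^1$, and let $h$ be the class of a fibre over the last factor. Put
\[
\alpha_1=E_1-E_2,\quad\alpha_2=E_1+E_2-F,\quad\alpha_3=E_p+E_q,\quad\alpha_4=E_p^2-E_q^2 .
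\]
Each blown-up surface is the transverse intersection of two divisors, which the blow-up separates. So $(F-E_j)(h-E_j)=0$ for $j=1,2$. As $hE_j=0$, this gives $E_j^2-FE_j=-Fh$, and hence $\alpha_1\alpha_2=0$. Moreover $\alpha_2\alpha_3=\alpha_1\alpha_4=0$, because $E_1\cup E_2\cup F$ is disjoint from $E_p\cup E_q$.

Let $\Gamma\subset(\PP^1)^3$ be the diagonal, and let $\Sigma\subset X$ be the strict transform of $\Gamma\times\PP^1$. This surface is the blow-up of $\Gamma\times\PP^1$ in the three points with $x^3=1$ over $0$ and the three points with $x^3=\lambda$ over $\infty$. It meets $E_p\cong\PP^2\times\PP^1$ in a curve $C_p=\{\mathrm{pt}\}\times\PP^1$ of class $E_p^3$, and it meets $E_q$ in a similar curve $C_q$. On $\Sigma$ we have $\operatorname{div}(x)=C_p-C_q$. Therefore $\alpha_3\alpha_4=[C_p]-[C_q]=0$.

So $\mathfrak m=\langle\alpha_1,\alpha_2,\alpha_3\rangle_{ABC}$ is defined, and $\alpha_4$ annihilates its indeterminacy. Theorem \ref{C} follows from the next computation.

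\begin{prop}
We have $\int_X\mathfrak m\cdot\alpha_4=-\frac1\pi\log|\lambda|$.
\end{prop}

\begin{proof}
Choose Chern forms $\gamma_1,\gamma_2,\gamma_p,\gamma_q$ for $\alpha_1,\alpha_2,E_p,E_q$ as above, using pairwise disjoint neighbourhoods of $E_1\cup E_2\cup F$, of $E_p$ and of $E_q$. Write $\gamma_1\gamma_2=i\del\delbar\eta$ and take $\eta'=0$. Then
\[
\int_X\mathfrak m\cdot\alpha_4=-\int_X\eta\,(\gamma_p^3-\gamma_q^3).
\]
On the neighbourhood of $E_p$ we have $\del\delbar\eta=0$, so $\int_X\eta\gamma_p^3=\int_{E_p}\eta\gamma_p^2$. The right-hand side pairs the Aeppli class of $\eta|_{E_p}$ with the Bott-Chern class of $C_p$, so it equals $\int_{C_p}\eta$. The same holds for $q$. The Poincar\'e--Lelong formula for the function $x$ on $\Sigma$ gives
\[
\int_{C_p}\eta-\int_{C_q}\eta=\frac1\pi\int_\Sigma\log|x|\;\gamma_1\gamma_2 .
\]
On the part of $\Sigma$ near $E_1\cup E_2$, the function $\log|x|$ is pluriharmonic. So we may replace $\gamma_1$ by the current of $(E_1-E_2)\cap\Sigma$. This is a signed sum of the six exceptional curves. On each of them $x$ is constant and $\gamma_2$ has degree $-1$. The three curves in $E_1$ contribute $0$, and each of the three in $E_2$ contributes $\frac1{3\pi}\log|\lambda|$.
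\end{proof}

\section{Proof of Theorem \ref{D}}

\subsection{Flat bundles over complex tori}

\begin{prop}\label{prop:flat}
Let $F$ be a smooth projective spherical variety, and let $K$ be a connected compact Lie group acting on it by biholomorphisms. Let $\Lambda\subset\C^g$ be a lattice, with a homomorphism $\Lambda\to K$. Then $X=(\C^g\times F)/\Lambda$ is strongly formal.
\end{prop}

\begin{proof}
A $K$-invariant K\"ahler metric on $F$ makes $X$ K\"ahler. The inclusion $A(F)^K\subseteq A(F)$ is a pluripotential quasi-isomorphism \cite[Lemma~3.1.2]{PSZ25}, since averaging exhibits $A(F)^K$ as a direct summand with the same de Rham cohomology. So $A(F)^K$ is strongly formal by Theorem \ref{A}. The same is then true for its tensor product with the algebra of constant forms on $\C^g$. This tensor product includes into $A(X)$, and the inclusion is a de Rham isomorphism by the Leray--Hirsch theorem. Both sides satisfy the $\del\delbar$-Lemma, so it is a pluripotential quasi-isomorphism.
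\end{proof}

A line bundle $L$ of degree zero on $E=\C/\Lambda$ comes from a character $\Lambda\to U(1)$. So $X_L$ is a flat bundle as above, with fibre the toric surface $\mathbb F_1=\PP(\cO\oplus\cO(1))$, and it is strongly formal.

If $L$ is torsion, then $X_L$ is finitely covered by $E'\times\mathbb F_1$ for an elliptic curve $E'$. Lemma \ref{lem:frob} applies to this product, using multiplication by $2$ on $E'$ and $t\mapsto t^4$ on $\mathbb F_1$. By Theorem \ref{B}, $X_L$ is strongly formal over $\Q$.

\subsection{The obstruction over $\Q$}
Suppose that $X=X_L$ is strongly formal over $\Q$. The Deligne cohomology ring $\bigoplus_pH^{2p}_\cD(X,\Q(p))$, for which see \cite{EV}, is computed by the homotopy fibre product of the diagram of algebras
\[
\bigoplus_p(2\pi i)^pA_{PL}(X)\longrightarrow\bigoplus_pA(X)\longleftarrow\bigoplus_pF^pA(X).
\]
A pluripotential quasi-isomorphism is a quasi-isomorphism on each $F^p$, by \cite[Thm.~C]{Ste}. So this ring, with its surjection onto the ring of Hodge classes, depends only on the equivalence class of $\bA(X)$. For a triple with zero differentials, the Hodge classes lie in the strict fibre product. Hence the surjection has a section $s$ which is a ring homomorphism (compare \cite{Mag2}).

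Let $h$ be the class of $\cO(1)$, and let $e_0,e_\infty$ be the classes of the two disjoint sections of $X\to\PP^1\times E$. Denote their Deligne classes by hats. Put $J=\mathrm{Pic}^0(E)\otimes\Q$, and let $[L]\in J$ be the class of $L$. With a suitable labelling of the sections,
\[
\hat h^2=0,\qquad\hat e_0\hat e_\infty=0,\qquad\hat e_\infty-\hat e_0=\hat h+[L].
\]
The kernel of the surjection is an ideal of square zero. For $p=1$ it is $J$. For $p=2$ it is $J\otimes\langle h,e_0\rangle$, because $H^3(X)=H^1(E)\otimes\langle h,e_0\rangle$.

Write $s(h)=\hat h+a$, $s(e_0)=\hat e_0+b_0$ and $s(e_\infty)=\hat e_\infty+b_\infty$, with $a,b_0,b_\infty\in J$. The relations $h^2=0$ and $e_0e_\infty=0$ give
\[
2a\otimes h=0,\qquad b_0\otimes e_\infty+b_\infty\otimes e_0=0 .
\]
Since $e_0$ and $e_\infty=e_0+h$ are linearly independent, $a=b_0=b_\infty=0$. Thus $[L]=s(e_\infty-e_0-h)=0$ in $J$, which means that $L$ is torsion. This completes the proof of Theorem \ref{D}.\qed

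\end{document}
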